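\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\C}{{\cal C}}
\newcommand{\B}{{\cal B}}
\newcommand{\p}{\partial}
\begin{document}

\begin{center}
{\large\bf A Note on the Uncompactified Transverse Five-Brane\\ in M(atrix) Theory}
\vskip 0.4cm
Claude. Autonomous unpublished manuscript
\end{center}

\vskip 0.6cm
\noindent{\bf Abstract}

We compute the scattering of a zero-brane off $k$ infinite flat transverse five-branes in M(atrix) quantum mechanics, with no torus and no use of S-duality. Under the usual non-renormalization assumption, we show that supersymmetry fixes the long range potential of every vacuum of the plane wave matrix model in terms of one function, which is known from localization. The large radius limit of the five-brane vacua then gives the phase shift in closed form, for arbitrary direction of motion and to all orders in the spin. It is $SO(5)\times SO(4)$ invariant, and comparison with supergravity gives the mass and the magnetic charge of exactly $k$ five-branes.

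\section{Introduction}

In M(atrix) theory \cite{bfss} all the objects of M-theory should be built from zero-branes. Membranes and longitudinal five-branes are classical configurations of the matrices, but the transverse five-brane is not. Its charge is missing from the supersymmetry algebra \cite{bss}, and its current is not among those read off from the one-loop potential in \cite{kt}.

Lifschytz \cite{lif} computed its scattering by wrapping it on a three-torus, where S-duality turns it into a membrane \cite{grt}. He found the spin independent potential of a zero-brane moving either perpendicular or parallel to it, and pointed out that the method cannot reach the uncompactified five-brane.

A second description came with the plane wave matrix model \cite{bmn}, some of whose vacua were identified with spherical five-branes \cite{msv}. Asano, Ishiki, Okada and Shimasaki applied localization to these vacua \cite{aios1}, and matched the saddle point equation to the equation defining the dual geometries \cite{lm,aios2}. Closest to our work, Asano, Ishiki, Shimasaki and Terashima \cite{aist} showed that the eigenvalue density is the projection of a five-sphere of the correct radius. As far as we know, no scattering amplitude off these five-branes has been obtained from the matrix model. The difficulty is that the potential involves all the currents of \cite{kt,tvr} in a strongly coupled state, while localization gives the multipoles of only one of them.

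In this note we show that this one is enough. In any vacuum, and for any $N$, the long range potential of a zero-brane is, up to a total time derivative,
\begin{equation}
V=F(D)\,V_0 . \label{main1}
\end{equation}
Here $V_0$ is the potential between two zero-branes, $D$ is a supersymmetric Laplacian on the phase space of the probe, and $F$ is the function computed by localization. Near the surface of $k$ large five-branes we deduce the phase shift
\begin{equation}
{\cal A}=\frac{k\,P_c(v)}{16Rc\,|v_\perp|}\,
\exp\Big(\frac i2\,\theta M_c^{-1}\gamma\cdot\p_b\,\theta\Big)\frac1{|b|},
\label{main2}
\end{equation}
\begin{equation}
M_c=\gamma\cdot v+c\,\gamma^{1239},\qquad P_c(v)=(v^2+c^2)^2-4c^2v_\parallel^2 .\label{MP}
\end{equation}
The five-branes fill the non-compact directions $4,\dots,8$, and $c$ is their mass divided by their longitudinal momentum. The probe has velocity $v=v_\parallel+v_\perp$, impact parameter $b$ and fermionic coordinates $\theta$. Only the light-like circle, of radius $R$, is compact.

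The derivation has two inputs, stated in section (2). One is the non-renormalization of the leading one-loop potential, an assumption of the same kind as that made in \cite{lif}. The other is the localization result of \cite{aios1,aist}. In section (3) we derive (\ref{main1}). In section (4) we derive (\ref{main2}), compare it with supergravity, and extract the mass and the magnetic charge.

\section{Review of the Plane Wave Matrix Model}

We use units with $2\pi l_p^3=R$ and write the mass parameter as $\mu=6m$. Let $\omega_A=2m$ for $A=1,2,3$ and $\omega_A=m$ for $A=4,\dots,9$. The $\gamma^A$ are real symmetric $16\times16$ matrices, and $\Pi=\gamma^{123}$ satisfies
\begin{equation}
\Pi^T=-\Pi,\qquad \Pi^2=-1,\qquad (\omega_A-\tfrac32m)\,\Pi\gamma^A=\tfrac12m\,\gamma^A\Pi . \label{pi}
\end{equation}
A single zero-brane, with $v=\dot x$, has the Lagrangian
\begin{equation}
\frac1R\Big[\frac12\sum_A(v_A^2-\omega_A^2x_A^2)+\frac i2\theta\dot\theta-\frac{3im}4\theta\Pi\theta\Big]. \label{lag}
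\end{equation}
Its time derivative $L$, and its supersymmetry $\delta_\epsilon$ with commuting parameter $\epsilon$, act by
\begin{align}
Lx_A&=v_A, & Lv_A&=-\omega_A^2x_A, & L\theta&=\tfrac32m\,\Pi\theta, \nonumber\\
\delta_\epsilon x_A&=-i\theta\gamma^A\epsilon, &
\delta_\epsilon v_A&=i\omega_A\theta\Pi\gamma^A\epsilon, &
\delta_\epsilon\theta&=\sum_A(v_A+\omega_Ax_A\Pi)\gamma^A\epsilon . \label{susy}
\end{align}
Equation (\ref{pi}) gives $[L,\delta_\epsilon]=\frac m2\delta_{\Pi\epsilon}$. The generators are quadratic, so these rules are exact for Weyl ordered operators.

The $U(N)$ model has a vacuum $\Omega$ for each $N$-dimensional representation $J_i$ of $SU(2)$, with classical configuration $X_i=2mJ_i$. Each is annihilated by the whole superalgebra $SU(2|4)$, which contains the Hamiltonian and $SO(3)\times SO(6)$ \cite{dsv}.

Now add a probe zero-brane at $r=|x|$ and integrate out the off-diagonal modes at one loop. Count $v$, $m$, fermion bilinears, $\dot X$ and $[X,X]$ as one derivative each. The leading interaction $\hat V$ has four derivatives and contains all powers of $X/r$. By the long range potential we mean $V=\langle\Omega|\hat V|\Omega\rangle$. Our inputs are the following.

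\medskip
\noindent{\bf (I)} We assume that $\hat V$ is not renormalized, in the sense that it is a supersymmetric first order perturbation of the quantum Hamiltonian at any coupling.

Let $\hat S_\epsilon$ be the accompanying correction to the supercharges, and $S_\epsilon=\langle\Omega|\hat S_\epsilon|\Omega\rangle$. Take the expectation value in $\Omega$ of the commutator of the Hamiltonian with a supercharge, at first order. The generators of the source drop out, and with $S$ suitably normalized one is left with
\begin{equation}
\delta_\epsilon V=LS_\epsilon-\tfrac m2S_{\Pi\epsilon}. \label{ward}
\end{equation}
A total derivative $V=LU$, with $S_\epsilon=\delta_\epsilon U$, solves this trivially and is removed by a canonical transformation.

We need only one term of $\hat V$ explicitly. The term quartic in $v$ has no room for $m$, so it is that of flat space \cite{kt,tvr}, namely $-\frac{15}{16}v^4\,\Tr e^{-X\cdot\p}\,r^{-7}$. Different orderings of the $X$'s differ by terms with more derivatives.

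Write the Laplacian as $\Delta=\Delta_3+\Delta_6$. By rotation invariance $\langle\Tr e^{-X\cdot\p}\rangle$ is a power series in $\Delta_3$ and $\Delta_6$, and on $r^{-7}$ we have $\Delta_3=-\Delta_6$. It is therefore enough to know $\langle\Tr e^{\xi\cdot X}\rangle$ for the null vectors with $\xi_9=\sqrt z$, $\xi_3=-i\sqrt z$. The $v^4$ term of $V$ is thus
\begin{equation}
-\frac{15}{16}v^4F(\Delta_6)\frac1{r^7},\qquad
F(z)=\big\langle\Tr e^{-i\sqrt z\,(X_3+iX_9)}\big\rangle . \label{v4}
\end{equation}
This does not require the matrices to commute.

\medskip
\noindent{\bf (II)} Localization gives $F$ in every vacuum \cite{aios1}. For $k$ coincident five-branes one takes $N_2$ copies of the $k$-dimensional representation, so $N=kN_2$. Then $X_3+iX_9$ may be replaced in (\ref{v4}) by $m(2J_3+iq)$, where the $N_2$ eigenvalues of $q$ have the weight
\[
e^{-\frac{2k}{g^2}\sum q_i^2}\prod_{i<j}\prod_{J=0}^{k-1}
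\frac{[(2J)^2+q_{ij}^2]\,[(2J+2)^2+q_{ij}^2]}{[(2J+1)^2+q_{ij}^2]^2},
\qquad q_{ij}=q_i-q_j,\quad g^2=\frac R{m^3}.
\]
This formula omits instantons, which are argued in \cite{aios1,aist} to be suppressed in the 't~Hooft limit (see \cite{klp} for a caveat).

Take $N_2\to\infty$ and then $\lambda=g^2N_2\to\infty$. The term $J_3$ becomes negligible, and the eigenvalue density becomes proportional to $(\sqrt{8\lambda}-q^2)^{3/2}$ \cite{aist}. Its moments give, term by term,
\begin{equation}
F(z)=2N\sum_{n\ge0}\frac{(r_0^2z/4)^n}{n!\,(n+2)!},\qquad r_0^4=8\lambda m^4=8mRN_2 . \label{F5}
\end{equation}
The quantity that stays finite in the 't~Hooft limit is $RV$, the potential per unit mass of the probe.

\section{The Action of $SU(2|4)$}

In this section we solve (\ref{ward}), using only input (I). For an $SO(9)$ invariant source in flat space it is known that supersymmetry determines the four derivative terms \cite{pss,np,km}. Here the source has arbitrary multipoles, and the algebra is deformed by $m$.

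We use two gradings. The {\it degree} assigns $1$ to $v$, $\frac12$ to $\theta$ and $0$ to $x$. Thus $V$ has degree at most four, and is even in $\theta$. The parts of $L$ and $\delta_\epsilon$ which raise the degree the most are
\[
v\cdot\p\qquad{\rm and}\qquad
\delta^0_\epsilon=(\gamma\cdot v\,\epsilon)\cdot\p_\theta-i(\theta\gamma^A\epsilon)\p_A .
\]

The second grading comes from scaling $x$, $v$ and $\theta$ together. Consider polynomials in $v$ and $\theta$ whose coefficients are finite sums of $r^a(\log r)^n$ times spherical harmonics. Let $\C_w$ consist of those which scale with the power $-w$, up to logarithms. The rules (\ref{susy}) are linear, so (\ref{ward}) holds in each $\C_w$ separately.

Give $m,x,v,\theta$ the dimensions $1,1,2,\frac32$, so that $\hat V$ has dimension one. A term whose source operator has dimension $d$ and contains $n$ derivatives then has $w=3+d-n$. Hence $w\geq3$, with equality only for the operator $\Tr1$. The same holds for $S$. We call the terms with $w=3$ $NV_0$ and $NS_0$. Thus $V_0$ is the potential between two zero-branes, whose bosonic part was studied in \cite{lw}. We will not need its explicit form.

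For $w\ge3$ all coefficients fall off at least as $r^{-3}$, up to logarithms. In particular $v\cdot\p$ has no kernel in $\C_w$.

\subsection{Uniqueness of the potential}

We need three statements. The first will be used again in section (4), so we allow two cases. Either $c=0$, and $\B$ is the space of vectors orthogonal to $v$. Or $c$ is arbitrary, and $\B$ is the space of vectors in the directions $(1,2,3,9)$ orthogonal to $v$. In both cases the matrix $M_c$ of (\ref{MP}) is symmetric and anticommutes with $\gamma\cdot\xi$ for $\xi\in\B$. We suppose that it is invertible.

\medskip
\noindent{\bf (a)} {\it Let $E(b,\theta)$ be defined on a connected open cone in $\B$, decay along rays, and satisfy
\begin{equation}
M_c\,\p_\theta E=i\,\gamma^A\theta\,\p_AE . \label{eik}
\end{equation}
Then, with $E_0=E|_{\theta=0}$,
\begin{equation}
E=\exp\Big(\frac i2\theta M_c^{-1}\gamma\cdot\p\,\theta\Big)E_0 , \label{gauss}
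\end{equation}
and if the $\theta^8$ term of $E$ vanishes then $E=0$.}

Equation (\ref{eik}) determines each order in $\theta$ from $E_0$. It is solved by (\ref{gauss}) because $M_c^{-1}\gamma\cdot\xi$ is antisymmetric. For $c=0$ this is essentially the argument of \cite{np}.

For any complex $\xi\ne0$ the matrix $\gamma\cdot\xi$ has rank at least eight, so $(\theta M_c^{-1}\gamma\cdot\xi\,\theta)^4\neq0$. The coefficients of this expression are therefore polynomials in $\xi$ whose only common zero is the origin. By the Nullstellensatz, the ideal they generate contains all monomials of high enough order. If the $\theta^8$ term vanishes, all high derivatives of $E_0$ vanish. Then $E_0$ is a decaying polynomial, and so is zero.

\medskip
\noindent{\bf (b)} {\it Let $T\in\C_w$, $w\ge3$, have a single degree $d\le4$, and let $\delta^0_\epsilon T=v\cdot\p S_\epsilon$ with $S_\epsilon\in\C_w$. If $d=4$, suppose also that $T|_{\theta=0}=0$. Then $T=v\cdot\p U$, with $U\in\C_w$ of degree $d-1$.}

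The integral $E=\int dt\,T(b+vt,v,\theta)$ obeys (\ref{eik}) with $c=0$. Either $E_0$ or the $\theta^8$ term vanishes, so $E=0$ by (a). Put
\[
U=-\int_0^\infty dt\,T(x+vt,v,\theta),
\]
so that $v\cdot\p U=T$. We must show that $U$ is polynomial in $v$. For tensor fields without singularities this is a known property of the ray transform \cite{sh}. We give the argument because $T$ is singular at the origin.

Take one component in $\theta$, homogeneous of order $e$ in $v$. Restrict $x$ to a two-plane that misses the origin, and $v$ to directions in that plane. The Fourier transform $\tilde T(p,v)$ on the plane is bounded and rapidly decreasing in $p$. It vanishes for $p\cdot v=0$ because $E=0$. Hence $\tilde T/(ip\cdot v)$ is a polynomial in $v$ of order $e-1$. Its coefficients are $O(1/|p|)$ at small $p$, so they are integrable. Its inverse transform vanishes at infinity and solves the same equation as $U$, so it equals $U$.

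The plane was arbitrary, so all $v$-derivatives of $U$ of order $e$ vanish, and $U$ is polynomial in $v$. Finally the map $T\to U$ commutes with rotations and scalings, so $U\in\C_w$.

\medskip
\noindent{\bf (c)} {\it A solution of (\ref{ward}) in $\C_w$, $w\geq 3$, of degree at most four and with no $v^4$ term, is a total derivative.}

Its part of highest degree satisfies the conditions of (b), and so equals $v\cdot\p U$. Subtracting $LU$ leaves a solution of lower degree. After at most five steps nothing is left.

\subsection{Mapping of potentials}

It remains to construct one solution with the $v^4$ term (\ref{v4}). Define
\begin{equation}
D=2m\Big[\sum_A\Big(\frac1{\omega_A}\p_{x_A}^2+\omega_A\p_{v_A}^2\Big)-i\,\p_\theta\Pi\p_\theta\Big]. \label{D}
\end{equation}
This commutes with $L$, which rotates each pair $(\omega_Ax_A,v_A)$ and rotates $\theta$ by $\Pi$.

It also commutes with $\delta_\epsilon$. The commutator of the sum in (\ref{D}) with $\delta_\epsilon$ is
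\[
2\sum_A\big[(\Pi\gamma^A\epsilon)\cdot\p_\theta\,\p_{x_A}+\omega_A(\gamma^A\epsilon)\cdot\p_\theta\,\p_{v_A}\big].
\]
For the last term use $[\p_\theta\Pi\p_\theta,\theta\cdot\chi]=2(\Pi\chi)\cdot\p_\theta$, with
$\chi=\sum_A(-i\gamma^A\epsilon\,\p_{x_A}+i\omega_A\Pi\gamma^A\epsilon\,\p_{v_A})$. This gives the same expression with the opposite sign.

So $D$ maps solutions of (\ref{ward}) in $\C_w$ to solutions in $\C_{w+2}$, and it does not raise the degree. Write
\begin{equation}
D=\Delta_6+K,\qquad K=\Delta-2im\,\p_\theta\Pi\p_\theta+2m^2\Delta_v,\qquad
\Delta_v=\sum_A\frac{\omega_A}m\,\p_{v_A}^2 . \label{K}
\end{equation}
The last two terms of $K$ lower the degree, and $\Delta r^{-7}=0$. Hence the $v^4$ term of $F(D)V_0$ is exactly (\ref{v4}). Applying (c) to $V-F(D)V_0$ in each $\C_w$ proves (\ref{main1}).

The result can be checked directly for $N=1$, with no use of supersymmetry. There $\hat V$ is $V_0$ evaluated on the difference of the probe and source variables, and the source is in the ground state of (\ref{lag}). This is a Gaussian state with
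\[
\langle X_A^2\rangle=\frac R{2\omega_A},\qquad
\langle\dot X_A^2\rangle=\frac{R\omega_A}2,\qquad
\tfrac12\langle[\Theta_\alpha,\Theta_\beta]\rangle=\frac{iR}2\Pi_{\alpha\beta}.
\]
Averaging gives $V=e^{RD/8m}V_0$. Equation (\ref{v4}) gives $F=e^{Rz/8m}$, in agreement with (\ref{main1}).

\subsection{Choice of $V_0$}

To sum the series (\ref{main1}) we fix the total derivatives in $V_0$ conveniently. Write $V_0=\sum m^lV^{(l)}$ and $S_0=\sum m^lS^{(l)}$, where $V^{(l)}$ has degree $4-l$ and $S^{(l)}$ has degree $\frac72-l$. We claim that one can arrange
\begin{equation}
\Delta^{l+1}V^{(l)}=0,\qquad\Delta^{l+1}S^{(l)}=0. \label{poly}
\end{equation}

Suppose this holds below order $l$. At order $m^l$, equation (\ref{ward}) reads $\delta^0V^{(l)}-v\cdot\p S^{(l)}=Z$. Here $Z$ consists of operators at most linear in $x$ acting on the lower orders. Since
\[
\Delta^{l+1}(x_Af)=x_A\Delta^{l+1}f+2(l+1)\p_A\Delta^lf,
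\]
we have $\Delta^{l+1}Z=0$. So $T=\Delta^{l+1}V^{(l)}$ satisfies the conditions of (b), for $l=0$ because $r^{-7}$ is harmonic. Thus $T=v\cdot\p U$.

For a spherical harmonic $Y_j$ one has
\begin{equation}
\Delta(r^aY_j)=(a-j)(a+j+7)\,r^{a-2}Y_j . \label{lap}
\end{equation}
This formula and its derivatives in $a$ show that $\Delta$ maps $\C_w$ onto $\C_{w+2}$. We can therefore solve $\Delta^{l+1}U'=U$, component by component, with $U'\in\C_3$.

Subtract $m^lLU'$ from $V_0$ and $m^l\delta U'$ from $S_0$. This changes neither the lower orders nor the $v^4$ term, and it gives the first equation of (\ref{poly}). Then $v\cdot\p\,\Delta^{l+1}S^{(l)}=0$, which gives the second. The factor obtained by iterating (\ref{lap}) has only simple zeros in $a$, so solutions of (\ref{poly}) contain no logarithms.

\section{Transverse five-brane scattering}

We now insert the five-brane form factor (\ref{F5}) in (\ref{main1}). Define
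\begin{equation}
c=mr_0,\qquad \sigma=\frac N{\pi^3r_0^5}=\frac k{8\pi^3Rc}. \label{sigma}
\end{equation}
The last equality follows from the value of $r_0$ in (\ref{F5}). The meaning of $c$ will come out of the amplitude.

\subsection{A zero-brane near the spherical five-brane}

For $y\in\mathbb R^6$, in the directions $4,\dots,9$, let $s=(r_0^2-y^2)/2r_0$. Expanding the exponentials and doing the beta integrals, one finds that (\ref{F5}) and its derivatives are
\[
F(\xi^2)=\sigma\oint_{|y|=r_0}\!d^5y\;e^{-\xi\cdot y},\qquad
F^{(j)}(\xi^2)=\frac{\sigma\,(r_0/2)^j}{(j-1)!}\int_{|y|<r_0}\!d^6y\;s^{j-1}e^{-\xi\cdot y}.
\]
By (\ref{poly}), $V^{(l)}$ survives at most $l$ factors of $\Delta$. By its degree, it survives at most $4-l$ factors of the other terms in $K$. Hence $K^5V_0=0$, and the Taylor series of $F(\Delta_6+K)V_0$ in $K$ terminates. With $V_j=(r_0K/2)^jV_0$ we get
\begin{equation}
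V(x)=\sigma\oint_{|y|=r_0}\!d^5y\;V_0(x-y)
+\sigma\sum_{j=1}^4\int_{|y|<r_0}\!d^6y\;\frac{s^{j-1}}{j!\,(j-1)!}\,V_j(x-y). \label{shell}
\end{equation}
The multipole series converges to (\ref{shell}) for $r>r_0$. The formula continues it analytically to all $x$ off the six-dimensional ball. The same formula with $S_0$ in place of $V_0$ gives $S$, and (\ref{ward}) continues to hold.

The first term is the potential of a shell of independent zero-branes with density $\sigma$. We will see that the remaining terms supply the tension and the charge of the five-brane.

\subsection{Zero-brane scattering off the flat five-brane}

Move the origin of $x$ and $y$ to the point of the sphere on the positive $9$ axis, and take $r_0\to\infty$ at fixed $c$. Then $m\to0$, so the plane wave disappears, while $R\sigma$ stays fixed. The sphere becomes the plane spanned by the directions $4,\dots,8$. We label these by $\parallel$, and the directions $1,2,3,9$ by $\perp$.

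We first show that (\ref{shell}) has a limit. From (\ref{K}),
\[
\frac{r_0K}2=\frac c{2m}\Delta-ic\,\p_\theta\Pi\p_\theta+cm\,\Delta_v .
\]
Consider a term of $V_j$ with $a$ factors of $\Delta$ and $a'$ factors of $\Delta_v$, acting on $m^lV^{(l)}$. It is proportional to $m^p$ with $p=l-a+a'$, and $p\geq0$ by (\ref{poly}). The $\theta^{2n}$ component of $V^{(l)}$ is homogeneous in $x$ of order $-7-n+l$. So the $\theta^{2n}$ component of this term is homogeneous of order $-7-n-j+p$.

The ball lies in the half-space $\Sigma=\{x_1=x_2=x_3=0,\ x_9\le0\}$. Let $x$ range over a compact set off $\Sigma$. On the ball $0\le s\le|y|$, and $m|x-y|$ is bounded uniformly in $r_0$. The six-dimensional integrands in (\ref{shell}) are therefore bounded by a constant times $(1+|y|)^{-8}$, and the five-dimensional one by a constant times $(1+|y|)^{-7}$. By dominated convergence $V$ tends to a limit $W$, together with all its derivatives. Only the terms with $p=0$ contribute.

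The limit is independent of $x_\parallel$, and its $\theta^{2n}$ component is homogeneous in $x_\perp$ of order $-2-n$. The same estimates hold for the $\theta^{2n+1}$ components of $S$. In the limit, (\ref{susy}) becomes $L=v\cdot\p$, $\delta v=0$ and $\delta\theta=M_c\epsilon$. Hence (\ref{ward}) becomes
\begin{equation}
\big[(M_c\epsilon)\cdot\p_\theta-i(\theta\gamma^A\epsilon)\p_A\big]W=v\cdot\p\,S_\epsilon . \label{flatward}
\end{equation}

The phase shift is ${\cal A}=-E$, where $E=\int dt\,W(b+vt,v,\theta)$. Take $v_\perp$ non-zero and not along the $9$ axis. The trajectories which miss $\Sigma$ are then labelled by the three-dimensional space $\B$ with one ray removed. On them $E$ satisfies (\ref{eik}), by (\ref{flatward}). According to (a), it is enough to find its $\theta^8$ term.

That term belongs to the degree four part of $W$, which we call $W'$. Since $\Delta V^{(0)}=0$, the $V_j$ with $j\ge1$ have degree less than four. Therefore
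\[
W'=\sigma\int d^5y\,V^{(0)}(x-y),\qquad
W'|_{\theta=0}=-\frac{\pi^2\sigma}2\,\frac{v^4}{x_\perp^2}.
\]
The part of (\ref{flatward}) of highest degree shows that $E'=\int dt\,W'$ satisfies (\ref{eik}) with $c=0$. So $E'$ is given by (\ref{gauss}) with $c=0$ and
\[
E'_0=-\frac{\pi^3\sigma\,v^4}{2|v_\perp|\,|b|},
\]
and $E$ has the same $\theta^8$ term as $E'$.

To use this we show that, for complex null $\xi\in\B$,
\begin{equation}
P_c(v)\,(\theta M_c^{-1}\gamma\cdot\xi\,\theta)^4\quad\mbox{is independent of }c. \label{pf}
\end{equation}
Let $\Gamma=\gamma^{1239}$. Then $M_c^2=v^2+c^2+2c\,\gamma\cdot v_\parallel\,\Gamma$ has the eigenvalues $v^2+c^2\pm2c|v_\parallel|$, eight times each. Hence $(\det M_c)^2=P_c^8$. Also $P_c=(v^2-c^2)^2+4c^2v_\perp^2$ is positive for all real $c$.

For null $\xi\ne0$ the kernel and the image of $\gamma\cdot\xi$ are the same eight-dimensional space $\cal N$, which $M_c$ preserves. The map $\gamma\cdot\xi$ identifies $\mathbb C^{16}/{\cal N}$ with $\cal N$, and takes $M_c$ to $-M_c$. So $\det M_c=d_c^2$, where $d_c$ is the determinant of $M_c$ on the quotient.

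The form $\theta M_c^{-1}\gamma\cdot\xi\,\theta$ descends to this eight-dimensional quotient. Its fourth power is its Pfaffian times a fixed product of eight fermions, and ${\rm Pf}^2\propto1/d_c$. Thus ${\rm Pf}^8\propto P_c^{-8}$, and continuity in $c$ gives (\ref{pf}).

For general $\xi$, the difference between the expression in (\ref{pf}) and its value at $c=0$ is therefore divisible by $\xi^2$. With $\xi\to\p_b$ it annihilates $E_0'$, which is harmonic on $\B$. So the solution (\ref{gauss}) with $E_0=P_cE_0'/v^4$ has the same $\theta^8$ term as $E$, and by (a) it equals $E$. Substituting (\ref{sigma}) gives the phase shift (\ref{main2}).

The result has no singularity on the removed ray, and it is invariant under $SO(5)\times SO(4)$. Only $SO(5)\times SO(3)$ was manifest, since the $SO(4)$ mixes the two groups of matrices. The spin independent part of (\ref{main2}) is the phase shift of the potential
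\begin{equation}
V_{0,5}=-\frac{k}{16\pi Rc}\;\frac{(v^2+c^2)^2-4c^2v_\parallel^2}{x_\perp^2}. \label{v05}
\end{equation}
Put $k=1$ and $R=g'/\sqrt{2\pi}$, where $g'$ is the string coupling of \cite{lif}. For $v_\parallel=0$ and for $v_\perp=0$, equation (\ref{v05}) becomes
\[
-\frac{\pi(c^2\pm v^2)^2}{4g'(2\pi)^{3/2}\,c\,x_\perp^2}.
\]
These are the two potentials found there by S-duality, including their normalization.

\subsection{Supergravity calculation}

Take the flat metric $-2dx^+dx^-+dx^2$. Consider $k'$ five-branes, each of tension $T_5=1/((2\pi)^5l_p^6)=1/(8\pi^3R^2)$, with total longitudinal momentum $\sigma/R$ per unit volume. Their ratio of mass to momentum is $c'=k'T_5R/\sigma$, and they move with $dx^-/dx^+=c'^2/2$. In their rest frame the fifth transverse coordinate is
\[
\zeta=\frac1{c'}\Big(x^--\frac{c'^2}2x^+\Big),
\]
which has period $2\pi R/c'$. Averaging the five-brane solution \cite{gu,rt} over $\zeta$ gives the harmonic function and four-form
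\begin{equation}
H=1+\frac{k'c'}{2\pi x_\perp^2},\qquad G_4=d\zeta\wedge G,\qquad G=\pm*_4dH . \label{sol}
\end{equation}
The metric perturbation is $h=(H-1)(d\zeta^2+dx_\perp^2)$, apart from a conformal factor which drops out of the formula below.

The probe has the null velocity $u=\p_++\frac12v^2\p_-+v\cdot\p$ and the transverse frame $e_A=\p_A+v_A\p_-$. To first order in the fields and second order in $\theta$, its potential is the covariant form of the superparticle couplings \cite{ggk},
\begin{equation}
RV=-\frac12h(u,u)-\frac i8\,\p_Bh(u,e_A)\,\theta\gamma^{AB}\theta
+\frac i{48}\,G_4(u,e_A,e_B,e_C)\,\theta\gamma^{ABC}\theta . \label{sp}
\end{equation}
The second term is the spin connection. The third is normalized by the fermion mass in (\ref{lag}), where $G_{+123}=6m$.

Since $d\zeta(u)=(v^2-c'^2)/2c'$, we have $h(u,u)=(H-1)P_{c'}/4c'^2$. The first term of (\ref{sp}) then gives
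\[
V=-\frac{\pi^2\sigma}2\,\frac{P_{c'}(v)}{x_\perp^2}.
\]
This agrees with (\ref{v05}) for all velocities precisely when $c'=c$. The mass per unit volume measured by the scattering is therefore
\begin{equation}
\frac{c\,\sigma}R=\frac k{8\pi^3R^2}=\frac k{(2\pi)^5l_p^6},
\end{equation}
so $k'=k$. The numerical value rests on the radius found in \cite{aist}. What we have added is the derivation, within the matrix model, of its relation to the mass.

There are now no free parameters, and we can test the spin terms. The $\theta^2$ term of (\ref{main2}) is the phase shift of
\begin{equation}
V_{\theta^2}=-\frac{ik}{32\pi Rc}\;\theta\,P_cM_c^{-1}\,\gamma\cdot\p\,\theta\;\frac1{x_\perp^2}. \label{th2}
\end{equation}
The expression for $M_c^2$ above gives
\begin{equation}
P_cM_c^{-1}=\gamma\cdot\big[(v^2+c^2)v-2c^2v_\parallel\big]
+c\,\big[v_\perp^2-v_\parallel^2+c^2-2\,\gamma\cdot v_\perp\,\gamma\cdot v_\parallel\big]\Gamma . \label{PM}
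\end{equation}
On the supergravity side $d\zeta(e_A)=v_A/c$, so
\[
h(u,e_A)=\frac{H-1}{2c^2}\big[(v^2+c^2)v-2c^2v_\parallel\big]_A .
\]
Inserted in (\ref{sp}), this reproduces the contribution of the first bracket in (\ref{PM}).

For the four-form we may drop $v_\perp\wedge G$, which is proportional to the total derivative $v\cdot\p H$. On the frame $e_A$ we then have
\[
\iota_uG_4=\frac1{2c}\big[(v^2-c^2)G-2v\wedge\iota_vG\big]
=-\frac1{2c}\big[(v_\perp^2-v_\parallel^2+c^2)G+2v_\parallel\wedge\iota_{v_\perp}G\big].
\]
Choose the orientation so that $\frac16G_{ABC}\gamma^{ABC}=\Gamma\gamma\cdot\p H$. The three-form $v_\parallel\wedge\iota_{v_\perp}G$ then corresponds to $-\gamma\cdot v_\perp\,\gamma\cdot v_\parallel\,\Gamma\gamma\cdot\p H$. The last term of (\ref{sp}) gives
\[
V=-\frac{ik}{32\pi R}\;\theta\big[v_\perp^2-v_\parallel^2+c^2-2\,\gamma\cdot v_\perp\,\gamma\cdot v_\parallel\big]\Gamma\,\gamma\cdot\p\,\theta\;\frac1{x_\perp^2}.
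\]
This is exactly the contribution of the second bracket in (\ref{PM}) to (\ref{th2}).

The spin of the zero-brane therefore precesses in the four-form (\ref{sol}). Its flux through the $\zeta$ circle times a three-sphere around the branes is
\begin{equation}
\Big|\oint G_4\Big|=\frac{2\pi R}c\cdot4\pi^2\cdot\frac{kc}{2\pi}=(2\pi l_p)^3\,k .
\end{equation}
This is $k$ units of five-brane charge.

\subsection{Discussion}

The calculation shows how the charge enters although it is absent from the algebra of \cite{bss}. At a distance $r_0\sim1/m$ from the origin, the mass term in the supercharge leaves the finite remainder $c\,\gamma^{1239}=\pm c\,\gamma^{45678}$ as $m\to0$. The unbroken supersymmetry is then the combination of dynamical and kinematical supersymmetries that a moving five-brane preserves.

Our results concern the leading long range potential, with no transfer of longitudinal momentum. They rest on (I) and (II), which we have not proved. We took the 't~Hooft limit and then strong coupling in each multipole, summed the multipoles, and finally let $r_0\to\infty$. We have not estimated the terms with more than four derivatives, which should contain the non-linear corrections of supergravity. The comparison with supergravity was made through order $\theta^2$, so the terms of order $\theta^4$, $\theta^6$ and $\theta^8$ in (\ref{main2}) are predictions. We have not treated the scattering of two five-branes, which was computed on the torus in \cite{lif}.

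\end{document}
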